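\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\surf}{S_{n-1}}
\newcommand{\Fq}{F_q^{(a)}}
\newcommand{\Vt}{\widetilde V}
\newcommand{\Haus}{\mathcal H}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}

\title{A chord midpoint identity for fractional affine area measures:\\
a short proof of ellipsoid rigidity}
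\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Qiu proved that a strictly convex body is an ellipsoid if its fractional affine area measure of order $q>-1$, $q\ne0,n$, is a multiple of its surface area measure.
We give a short direct proof of this theorem.
We integrate the equation against the height of the chord midpoints in a fixed direction.
Fubini's theorem turns the result into the integral of a nonnegative function, which can vanish only if the midpoints lie in a hyperplane.
No body is deformed, no variation formula is used, and the same identity serves for all parameters.
The proof also shows that a convex body, not assumed smooth or strictly convex, is an ellipsoid if the boundary density that defines its fractional affine area measure is constant.
\end{abstract}

\section{Introduction}\label{sec_introduction}

The radial mean bodies $R_qK$, $q>-1$, of Gardner and Zhang~\cite{GardnerZhang} interpolate between the polar projection body and the difference body of a convex body $K\subset\R^n$.
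The volume ratio $V(R_qK)/V(K)$ is an affine invariant, and ellipsoids are extremal for it by work of Haddad and Ludwig~\cite{HaddadLudwig}.
Xi and Zhao~\cite{XiZhao} computed its first variation and found that every extremizer satisfies
\begin{equation}\label{eq_proportional}
\Fq(K,\cdot)=c\,\surf(K,\cdot)
\end{equation}
for some $c>0$.
Here $\surf(K,\cdot)$ is the surface area measure.
The fractional affine area measure $\Fq(K,\cdot)$ is obtained in the same way, after boundary area has been weighted by a multiple of the dual mixed volume $\Vt_q(K,S_qK,\cdot)$, where $S_qK$ is a dilate of $R_qK$; see Section~\ref{sec_preliminaries}.
For $q=n$ every convex body solves~\eqref{eq_proportional}.
For the other parameters one wants to know the solutions, and Xi and Zhao raised the following question, recorded in~\cite[Question~1.2]{ZhangQiu}.

\begin{question}[Xi and Zhao]\label{q_smooth}
Suppose that $\partial K$ is of class $C^2$ with positive Gauss curvature and that $\Vt_q(K,S_qK,\cdot)$ is constant on $\partial K$. Must $K$ be an ellipsoid?
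\end{question}

\textbf{Main results.}
Zhang and Qiu answered Question~\ref{q_smooth} by means of the following theorem.
Our purpose is to give it a simpler proof.

\begin{theorem}[{Zhang and Qiu~\cite[Theorem~1.1]{ZhangQiu}}]\label{thm_strict}
Fix $n\ge2$ and $q>-1$ with $q\ne0,n$.
A strictly convex body $K\subset\R^n$ that satisfies~\eqref{eq_proportional} for some $c>0$ is an ellipsoid.
\end{theorem}

Strict convexity makes the Gauss map injective, so that~\eqref{eq_proportional} becomes a pointwise equation on $\partial K$.
We use it for nothing else.
Theorem~\ref{thm_strict} is thus a consequence of the next result, which answers Question~\ref{q_smooth} with no regularity hypothesis.

\begin{theorem}\label{thm_constant}
Fix $n\ge2$ and $q>-1$ with $q\ne0,n$, and let $K\subset\R^n$ be any convex body.
If $\Vt_q(K,S_qK,\cdot)$ equals a finite constant $\Haus^{n-1}$-almost everywhere on $\partial K$, then $K$ is an ellipsoid.
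\end{theorem}

The proof rests on one identity.
Write $W=\Vt_q(K,S_qK,\cdot)$ and fix a vertical direction.
For a point $a$ of the horizontal projection of $K$, let $a^-$ and $a^+$ be the lower and upper endpoints of the chord over $a$, and let $m(a)$ be the height of its midpoint.
Proposition~\ref{prop_identity} expresses
\[
\frac{2n}{q(n-q)}\int m(a)\,\bigl[W(a^-)-W(a^+)\bigr]\,da
\]
as the integral of an explicit nonnegative function.
If $W$ is constant, this function vanishes almost everywhere, and one differentiation shows that $m$ is affine.
The classical Bertrand--Brunn characterization of ellipsoids finishes the argument.

The closest earlier work is the proof in~\cite{ZhangQiu}, which adapts the method of Milman, Shabelman, and Yehudayoff~\cite{MSY}.
It moves $K$ and a dilate of $S_qK$ by continuous Steiner symmetrization and estimates the growth of an overlap integral from above and from below.
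This requires the Xi--Zhao variation formula, a uniform expansion of the support function along the path, and extremal representations in the three ranges $q<0$, $0<q<n$, and $q>n$.
For $q>0$ it also uses the convexity of $S_qK$.
For $q<0$ it uses the Lipschitz regularity of $S_qK$ and the theory of symmetrization of Lipschitz star bodies from~\cite{MSY}.
Langharst~\cite{Langharst} has shown that $S_qK$ is convex for $q<0$ too, which would make the star body theory unnecessary but would leave the other steps in place.
We need none of these ingredients.
In particular, $S_qK$ may be treated as an arbitrary origin-symmetric star body, apart from the formula that defines it.

We do keep two ideas of~\cite{ZhangQiu,MSY}: to compare the centers of three parallel intervals, and to conclude through the affineness of chord midpoints.
Our integral is, formally, the derivative at time zero of the overlap integral of~\cite{ZhangQiu}.
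The simplification is that this quantity can be evaluated directly on the undeformed bodies, so there is no need to prove that it is the derivative of anything.
The underlying fact that overlaps of intervals grow when their centers approach each other is the one behind the rearrangement inequalities of Riesz~\cite{Riesz} and Brascamp, Lieb, and Luttinger~\cite{BLL}.
For radial kernels, symmetry of stationary states was obtained from it, and from first variations along divergence-free fields, in~\cite{CHVY,GPSY}.
Continuous Steiner symmetrization has also been applied to the fixed points of the $L^p$ projection--centroid operator~\cite{DaiWang,LinXing}.

Section~\ref{sec_preliminaries} fixes the notation.
In Section~\ref{sec_radial} we write $S_qK$ and $W$ in terms of overlap volumes.
The identity and its equality case occupy Section~\ref{sec_identity}, and the two theorems follow in Section~\ref{sec_rigidity}.
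Section~\ref{sec_conclusion} comments on bodies that are not strictly convex.

\section{Preliminaries}\label{sec_preliminaries}

From now on $n\ge2$ and $q>-1$, $q\ne0,n$, are fixed, and $K\subset\R^n$ is a convex body, that is, a compact convex set with interior points.
It is strictly convex if $\partial K$ contains no segment.
Volume is denoted by $V$, Hausdorff measure by $\Haus^{n-1}$, and spherical Lebesgue measure by $du$.
The normalizations are those of~\cite{XiZhao,ZhangQiu}.

\begin{definition}[\cite{Schneider}]\label{def_surface}
A point $x\in\partial K$ is \emph{regular} if $K$ has only one outer unit normal $\nu_K(x)$ at $x$.
Almost every boundary point, with respect to $\Haus^{n-1}$, is regular, and
\[
\surf(K,\omega)=\Haus^{n-1}(\nu_K^{-1}(\omega))\qquad\text{for Borel sets }\omega\subset\Sn.
\]
\end{definition}

\begin{definition}[\cite{GardnerZhang,XiZhao}]\label{def_chord_body}
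Let $X_K(y,u)$ denote the length of $K\cap(y+\R u)$.
Then $S_qK$ is the origin-symmetric star body whose radial function $\rho$, positive and continuous on $\Sn$, is given by
\begin{equation}\label{eq_Sq}
\rho(u)^q=\int_{u^\perp}X_K(y,u)^{q+1}\,dy.
\end{equation}
\end{definition}

\begin{definition}[\cite{XiZhao}]\label{def_measure}
For $x\in\partial K$, put $\rho_{K,x}(u)=\max\{s\ge0:x+su\in K\}$ and $\Omega_x=\{u\in\Sn:\rho_{K,x}(u)>0\}$. Then
\begin{align}
W(x)=\Vt_q(K,S_qK,x)&=\frac1n\int_{\Omega_x}\rho_{K,x}(u)^q\rho(u)^{n-q}\,du\in[0,\infty],\label{eq_W}\\
\Fq(K,\omega)&=(q+1)\int_{\nu_K^{-1}(\omega)}W\,d\Haus^{n-1}.\label{eq_F}
\end{align}
\end{definition}

We write $\chi$ for the indicator function of $\interior K$, and $L=\interior S_qK$.
Thus $L=-L$ is a bounded open neighborhood of the origin, and $\partial L$ consists of the points $\rho(u)u$.

\section{Radial integral representations}\label{sec_radial}

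We use two overlap volumes, that of $K$ with its translates and that of $L$ with dilates of $K$:
\[
G(z)=V(K\cap(K+z)),\qquad v_r(x)=\int_L\chi(x-rw)\,dw\quad(r>0).
\]
Integrated against the same weight $r^{q-1}$, the first is constant on $\partial L$ and the second gives $W$ on $\partial K$.
In each case a term that does not depend on the boundary point is subtracted to secure convergence.

\begin{lemma}\label{lem_G}
Let $\varepsilon=1$ if $q<0$ and $\varepsilon=0$ if $q>0$. For every $p\in\partial L$,
\[
\int_0^\infty r^{q-1}\bigl[G(rp)-\varepsilon V(K)\bigr]\,dr=\frac1{q(q+1)}.
\]
\end{lemma}

\begin{proof}
For $X\ge0$ we have
\[
\int_0^\infty s^{q-1}\bigl[(X-s)_+-\varepsilon X\bigr]\,ds=\frac{X^{q+1}}{q(q+1)},
\]
and the integrand does not change sign.
Take $X=X_K(y,u)$ and integrate over $y\in u^\perp$.
Since $(X-s)_+$ is the length of the overlap of a chord with its translate by $su$, Tonelli's theorem and~\eqref{eq_Sq} give
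\[
\int_0^\infty s^{q-1}\bigl[G(su)-\varepsilon V(K)\bigr]\,ds=\frac{\rho(u)^q}{q(q+1)}.
\]
For $p=\rho(u)u$, substitute $s=r\rho(u)$.
\end{proof}

\begin{lemma}\label{lem_v}
There is a function $\kappa$ on $(0,\infty)$ such that, for every regular $x\in\partial K$,
\[
\int_0^\infty r^{q-1}\bigl[v_r(x)-\kappa(r)\bigr]\,dr=\frac{n}{q(n-q)}\,W(x),
\]
and the integrand does not change sign.
\end{lemma}

\begin{proof}
Put $t(u)=\rho_{K,x}(u)/\rho(u)$. Since $L=-L$, polar coordinates give
\[
v_r(x)=V\bigl(L\cap r^{-1}(K-x)\bigr)=\frac1n\int_{\Omega_x}\rho^n\min\{1,t/r\}^n\,du.
\]
For $t>0$, direct integration shows that
\[
\int_0^\infty r^{q-1}\bigl[\min\{1,t/r\}^n-k\bigr]\,dr=\frac{n\,t^q}{q(n-q)},
\qquad
k=\begin{cases}1,&q<0,\\ 0,&0<q<n,\\ (t/r)^n,&q>n,\end{cases}
\]
where the bracket is zero or has the sign of $q(n-q)$.
Multiply by $\rho^n/n$ and integrate over $\Omega_x$.
By Tonelli's theorem and~\eqref{eq_W}, the stated formula holds with $\kappa(r)=\frac1n\int_{\Omega_x}\rho^nk\,du$.
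At a regular point, $\Omega_x$ is a hemisphere up to a null set, and $\rho$ is even.
Hence $\kappa(r)$ equals $V(L)/2$, $0$, and $V(K)/r^n$ in the three cases, and so does not depend on $x$.
\end{proof}

\begin{remark}
Lemma~\ref{lem_G} is the familiar description of radial mean bodies by the covariogram; compare~\cite{GardnerZhang} and~\cite[Section~3]{ZhangQiu}.
The signs of $q$ and $n-q$ play no further role.
\end{remark}

\section{The chord midpoint identity}\label{sec_identity}

\subsection{Overlap of two intervals}

Two intervals with half-lengths $\alpha,\beta\ge0$, whose centers differ by $s$, overlap in length
\[
T_{\alpha,\beta}(s)=\min\{2\alpha,\,2\beta,\,(\alpha+\beta-|s|)_+\}.
\]
This function is even and $1$-Lipschitz.
It is nonincreasing on $[0,\infty)$ and strictly decreasing on $[\,|\alpha-\beta|,\alpha+\beta\,]$.

\begin{lemma}\label{lem_interval}
For $\gamma>0$ and $d\in\R$,
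\[
d\,\bigl[T_{\alpha,\beta}(d-\gamma)-T_{\alpha,\beta}(d+\gamma)\bigr]\ge0.
\]
If $|\alpha-\beta|<|d|+\gamma<\alpha+\beta$, then equality holds only for $d=0$.
\end{lemma}

\begin{proof}
The expression is even in $d$, so let $d>0$.
Then $|d-\gamma|<d+\gamma$, and both assertions follow from the monotonicity just described.
\end{proof}

\subsection{The identity}

Fix a direction, call it vertical, and write $x=(x',x_n)\in\R^{n-1}\times\R$ accordingly.
Let $D\subset\R^{n-1}$ be the projection of $\interior K$.
The chord of $K$ over $a\in D$ has endpoints
\[
a^\pm=\bigl(a,\ m(a)\pm A(a)\bigr)\in\partial K,\qquad A(a)>0.
\]
Since $m+A$ is concave and $m-A$ is convex, $m$ and $A$ are locally Lipschitz on $D$.
They are bounded, and we set $m=A=0$ outside $D$.

A vertical line meets the open set $L$ in at most countably many disjoint open segments, which we call chords of $L$.
The chord that contains $w\in L$ has endpoints
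\[
w^\pm=\bigl(w',\ \ell(w)\pm B(w)\bigr)\in\partial L,\qquad B(w)>0.
\]
Since $L$ is open, $\ell+B$ is lower and $\ell-B$ is upper semicontinuous.
Thus $\ell$ and $B$ are bounded Borel functions, constant along each chord.

Let $g(a,z)$ be the length of the section of $\interior K\cap(\interior K+z)$ over $a\in\R^{n-1}$:
\begin{equation}\label{eq_g}
g(a,z)=\int_{m(a)-A(a)-z_n}^{m(a)+A(a)-z_n}\chi(a-z',s)\,ds
=T_{A(a),A(a-z')}\bigl(m(a)-m(a-z')-z_n\bigr).
\end{equation}
For $a\in\R^{n-1}$, $w\in L$, and $r>0$, define the slope of $g$ across a chord of $rL$ and the midpoint defect by
\[
\sigma(a,w,r)=\frac{g(a,rw^+)-g(a,rw^-)}{2rB(w)},\qquad
\Delta(a,w,r)=m(a)-m(a-rw')-r\ell(w).
\]
The defect is the one used in~\cite[Section~4]{ZhangQiu}.
With $\alpha=A(a)$, $\beta=A(a-rw')$, and $\gamma=rB(w)$, formula~\eqref{eq_g} reads
\begin{equation}\label{eq_sigma}
\sigma=\frac{T_{\alpha,\beta}(\Delta-\gamma)-T_{\alpha,\beta}(\Delta+\gamma)}{2\gamma}.
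\end{equation}
Hence $|\sigma|\le1$, and $\Delta\sigma\ge0$ by Lemma~\ref{lem_interval}.
Moreover, $\sigma=0$ if $a\notin D$, and also if $r>\diam K/\min\rho$, because $|w^\pm|\ge\min\rho$.

\begin{proposition}\label{prop_identity}
If $W$ is integrable on $\partial K$, then
\begin{equation}\label{eq_identity}
\int_0^\infty r^{q-1}\int_D\int_L\Delta\sigma\,dw\,da\,dr
=\frac{2n}{q(n-q)}\int_Dm(a)\bigl[W(a^-)-W(a^+)\bigr]\,da.
\end{equation}
\end{proposition}

\begin{proof}
Fix $r>0$, and integrate $\sigma$ in $a$ and in $w$ separately.
Since $\int g(a,z)\,da=G(z)$,
\begin{equation}\label{eq_marginal_a}
\int_D\sigma\,da=\frac{G(rw^+)-G(rw^-)}{2rB(w)}.
\end{equation}
For $a\in D$ and fixed $z'$, the first expression in~\eqref{eq_g} has derivative $\chi(a^--z)-\chi(a^+-z)$ with respect to $z_n$, almost everywhere.
So $\sigma(a,w,r)$ is the mean value of the function $p\mapsto\chi(a^--rp)-\chi(a^+-rp)$ over the chord of $L$ through $w$.
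Replacing a function by its mean on each chord does not change its integral over $L$.
Therefore
\begin{equation}\label{eq_marginal_w}
\int_L\sigma\,dw=v_r(a^-)-v_r(a^+).
\end{equation}
Next, $g(a-z',-z)=g(a,z)$, and $(-w)^\pm=-w^\mp$ because $L=-L$.
Thus the measure-preserving involution $(a,w)\mapsto(a-rw',-w)$ of $\R^{n-1}\times L$ changes the sign of $\sigma$.
It follows that the terms $m(a)$ and $-m(a-rw')$ of $\Delta$ contribute equally to the integral of $\Delta\sigma$.
Together with~\eqref{eq_marginal_a} and~\eqref{eq_marginal_w}, this gives
\begin{equation}\label{eq_fixed_r}
\int_D\int_L\Delta\sigma\,dw\,da
=2\int_Dm(a)\bigl[v_r(a^-)-v_r(a^+)\bigr]\,da
-\int_L\ell(w)\,\frac{G(rw^+)-G(rw^-)}{2B(w)}\,dw.
\end{equation}

Now multiply~\eqref{eq_fixed_r} by $r^{q-1}$ and integrate over $r>0$.
Projection does not increase $\Haus^{n-1}$.
Hence $a^+$ and $a^-$ are regular for almost every $a\in D$, and $a\mapsto W(a^\pm)$ is integrable on $D$.
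For such $a$, Lemma~\ref{lem_v} yields
\[
\int_0^\infty r^{q-1}\bigl|v_r(a^-)-v_r(a^+)\bigr|\,dr\le\frac{n}{|q(n-q)|}\bigl[W(a^-)+W(a^+)\bigr].
\]
So Fubini's theorem applies to the first term on the right of~\eqref{eq_fixed_r}, and by Lemma~\ref{lem_v} this term contributes the right-hand side of~\eqref{eq_identity}.

By~\eqref{eq_marginal_a}, the integrand of the second term is bounded by a constant times $r$ and vanishes for $r>\diam K/\min\rho$.
As $q>-1$, Fubini's theorem applies again.
Since $w^+,w^-\in\partial L$, Lemma~\ref{lem_G} gives
\[
\int_0^\infty r^{q-1}\bigl[G(rw^+)-G(rw^-)\bigr]\,dr=0\qquad(w\in L),
\]
and the second term contributes nothing.
\end{proof}

\subsection{The equality case}

\begin{lemma}\label{lem_affine}
If $\Delta\sigma=0$ almost everywhere on $D\times L\times(0,\infty)$, then $m$ is affine on $D$.
\end{lemma}

\begin{proof}
By the theorems of Rademacher and Fubini, almost every $a\in D$ has the following two properties: $m$ and $A$ are differentiable at $a$, and $\Delta\sigma=0$ for almost all $(w,r)$.
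Fix such a point $a$.

Put $\delta=\frac12\min\rho$, so that $B(w)\ge\delta$ whenever $|w|<\delta$.
Let $w$ be so small that $|w|<\delta$ and $|\nabla A(a)\cdot w'|<\delta$.
As $r\downarrow0$, the quantities in~\eqref{eq_sigma} satisfy
\begin{gather*}
|\alpha-\beta|=r\,|\nabla A(a)\cdot w'|+o(r),\qquad \gamma=rB(w)\ge r\delta,\qquad \alpha+\beta\to2A(a)>0,\\
\Delta=r\,\bigl[\nabla m(a)\cdot w'-\ell(w)\bigr]+o(r).
\end{gather*}
Hence $|\alpha-\beta|<|\Delta|+\gamma<\alpha+\beta$ for all small $r$.
For almost every such $w$, Lemma~\ref{lem_interval} now shows that $\Delta=0$ for almost all small $r$.
Letting $r\downarrow0$, we obtain
\[
\nabla m(a)\cdot w'=\ell(w)\qquad\text{for almost all $w$ in a neighborhood of the origin.}
\]
The right-hand side does not involve $a$, so any two such points $a$ have the same gradient $\nabla m(a)$.
A locally Lipschitz function whose gradient is constant almost everywhere on the convex open set $D$ is affine.
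\end{proof}

\section{Ellipsoid rigidity}\label{sec_rigidity}

The last step is the Bertrand--Brunn theorem; see~\cite{Soltan} for its history and extensions.
We include the standard short proof, which uses the fact that a convex body contains a unique ellipsoid of maximal volume, its John ellipsoid~\cite{Schneider}.

\begin{lemma}\label{lem_brunn}
If the midpoint function $m$ is affine for every choice of the vertical direction, then $K$ is an ellipsoid.
\end{lemma}

\begin{proof}
Extend $m$ affinely to $\R^{n-1}$.
The map $x\mapsto(x',2m(x')-x_n)$ preserves $\interior K$, and hence $K$.
Thus, for every direction $e$, the body $K$ has an affine symmetry other than the identity that moves all points parallel to $e$.
This property is affine invariant, so we may assume that the John ellipsoid of $K$ is the unit ball.
By uniqueness, each of these symmetries preserves the ball and is therefore orthogonal.
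The only orthogonal map other than the identity that moves all points parallel to $e$ is the reflection in $e^\perp$.
Any two points of equal norm are exchanged by such a reflection, so $K$ is a ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_constant}]
Choose any direction as the vertical one.
The function $W$ is integrable on $\partial K$, and $W(a^-)=W(a^+)$ for almost every $a\in D$.
So the right-hand side of~\eqref{eq_identity} is zero.
Since $\Delta\sigma\ge0$, it follows that $\Delta\sigma=0$ almost everywhere.
By Lemma~\ref{lem_affine}, $m$ is affine, and Lemma~\ref{lem_brunn} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_strict}]
As $K$ is strictly convex, each $u\in\Sn$ is an outer normal at exactly one point $\xi(u)\in\partial K$, and $\xi$ is continuous by compactness.
Given a Borel set $E\subset\partial K$, put $\omega=\xi^{-1}(E)$.
Then $\nu_K^{-1}(\omega)$ is the set of regular points of $E$.
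Evaluating~\eqref{eq_proportional} on $\omega$ and using~\eqref{eq_F}, we get
\[
(q+1)\int_EW\,d\Haus^{n-1}=c\,\Haus^{n-1}(E).
\]
Since $E$ is arbitrary, $W=c/(q+1)$ almost everywhere on $\partial K$.
By Theorem~\ref{thm_constant}, $K$ is an ellipsoid.
\end{proof}

\section{Concluding remarks and open questions}\label{sec_conclusion}

For a general convex body, equation~\eqref{eq_proportional} controls only averages of $W$ over faces, whereas the right-hand side of~\eqref{eq_identity} depends on the values of $W$ within each face.
This difference is real.
Zhang and Qiu~\cite[Theorem~1.3]{ZhangQiu} showed that all facet-transitive polytopes solve~\eqref{eq_proportional}, and Theorem~\ref{thm_constant} implies that $W$ is not constant on the boundary of any of them.

They also ask whether a solution of~\eqref{eq_proportional} can have a smooth boundary that contains a segment~\cite[Section~7]{ZhangQiu}.
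We do not settle this here.
By Theorem~\ref{thm_constant}, the question is whether smoothness and~\eqref{eq_proportional} together force $W$ to be constant almost everywhere on $\partial K$.

\end{document}
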